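\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\T}[1]{T_{\langle #1\rangle}}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{T1}{Theorem 1}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rmks}{Remarks}

\begin{document}

\title{Hilbert-Kunz Functions for Generic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a generic form of degree $m$ in $d+1$ variables over a field of
characteristic $p$. Buchweitz and Chen gave a lower bound $b_dm$ for its
Hilbert-Kunz multiplicity and showed that the bound is attained for curves and
surfaces. We show that it is attained in every dimension and every
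characteristic: if $m$ is divisible by an explicit integer $N_d$, then the
Hilbert-Kunz function of $f$ is $b_dmq^d+O(q^{d-2})$.
\end{abstract}

\maketitle

\section*{Introduction}

We fix a field $k$ of characteristic $p>0$ and an integer $d\geq 2$, and write
$S=k[x_0,\dots,x_d]$ and $\m=(x_0,\dots,x_d)$. The letter $q$ always means
$p^n$ with $n\geq 0$, and $I^{[q]}$ is the $q$th Frobenius power of an ideal
$I$. For $0\neq f\in\m$ let $e_n(f)=\dim_k S/(f,\m^{[q]})$. By \cite{Mo},
$e_n(f)/q^d$ has a limit, the Hilbert-Kunz multiplicity $e_{HK}(f)$. Constants
implied by $O(-)$ do not depend on $n$. A form is \emph{generic} if its
coefficients are algebraically independent over $\Fp$. Among the forms of a
given degree, a generic one has the smallest $e_n$ for every $n$. Finally, set
\[
t=\frac{d+1}{2},\qquad
b_d=\frac1{d!}\sum_{0\leq i<t}(-1)^i\binom{d+1}{i}(t-i)^d,
\]
so that $b_2=3/4$, $b_3=2/3$, $b_4=115/192$ and $b_5=11/20$.

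Our subject is the value of $e_{HK}(f)$ for generic $f$. Buchweitz and Chen
\cite{BuCh} proved that $e_{HK}(f)\geq b_dm$ for every form of degree $m$. They
also showed that for $d=2$ and $d=3$ this bound is attained in each degree
$m\geq2$ and each characteristic. Their work leaves open whether it is ever
attained once $d\geq4$, and we know of no earlier example. Section 1 settles
this for all $d$ and $p$.

\begin{T1}
Let $N_d=(d-1)!$ if $d$ is odd, and $N_d=2^{d-1}(d-1)!$ if $d$ is even. Let $f$
be a generic form in $d+1$ variables, in any characteristic $p>0$, whose degree
$m$ is a positive multiple of $N_d$. Then
\[
e_n(f)=b_d\,m\,q^d+O(q^{d-2}).
\]
In particular $e_{HK}(f)=b_dm$.
\end{T1}

Thus the generic threefold of degree $48$ in $\mathbb P^4$ has Hilbert-Kunz
multiplicity $115/4$, and the generic fourfold of degree $24$ in $\mathbb P^5$
has multiplicity $66/5$, whatever $p$ may be. For arbitrary $m$ the generic
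multiplicity exceeds $b_dm$ by less than $N_d$; see Corollary \ref{alldegrees}.
The bound is also attained by forms with coefficients in $\Fp$; see Corollary
\ref{primefield}.

The proof uses a recursion also used by Huneke, McDermott and Monsky \cite{HMM}. They
pass from $q$ to $pq$ by pushing a module forward along Frobenius, and they
control the result through the action of this operation on divisor classes.
On a product of projective lines there is a
line bundle that pushes forward to a sum of copies of itself, so the
recursion has no error term. One statement of linear algebra at $q=1$ then
governs every $q$. We prove that statement, in all characteristics, by Murai's
method \cite{Mu} for Lefschetz properties of simplicial spheres.

Some condition on $m$ is unavoidable. For $d=4$ and $p$ odd, a smooth quadric
has multiplicity $(29p^2+15)/(24p^2+12)$ by \cite[Example 2.8]{GM}, and this
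exceeds $2b_4$. The closest earlier result in high dimension is the limit
formula of Gessel and Monsky \cite[Theorem 2.4]{GM}. It implies that for
$2m\geq d+1$ the multiplicity of $x_0^m+\dots+x_d^m$ tends to $b_dm$ as
$p\to\infty$. It does not give equality for a fixed $p$, and for the Fermat
quartic surface equality fails for every odd $p$ \cite[Example 2.5]{GM}. (For
diagonal hypersurfaces see also \cite{HaMo}, and the recent papers \cite{Me} and
\cite{CR}.) We expect the conclusion of Theorem 1 to hold for all large $m$, but
we prove it only for multiples of $N_d$.

\section{ }

Our reference for Gorenstein duality and Stanley-Reisner rings is \cite{BH}.
Extending $k$ changes none of the dimensions that we consider, so in this
section $k$ is algebraically closed.

Let $A=S/\m^{[q]}$ and $a_j=\dim_kA_j$. The socle of $A$ lies in degree
\[
\rho=(d+1)(q-1)=2t(q-1),
\]
and multiplication $A_j\times A_{\rho-j}\to A_\rho\cong k$ is a perfect pairing.
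Hence for a form $f$ of degree $m$, the map $f\colon A_{j-m}\to A_j$ is the
transpose of $f\colon A_{\rho-j}\to A_{\rho-j+m}$. Every nonzero ideal of $A$
contains $A_\rho$.

\begin{lemma}\label{spline}
If $j-tq$ stays bounded, then $a_j=b_dq^d+O(q^{d-2})$.
\end{lemma}

\begin{proof}
The Koszul resolution of $A$ gives
\[
a_j=\sum_{0\leq i\leq j/q}(-1)^i\binom{d+1}{i}\binom{j-iq+d}{d}.
\]
For large $q$ the sum contains the terms with $i<t$, and perhaps a bounded term
with $i=t$. The roots of the polynomial $\binom{x+d}{d}$ have mean $-t$, so this
polynomial is $(x+t)^d/d!+O(x^{d-2})$. With $u=j-tq+t$ we obtain
\[
a_j=b_dq^d+\frac{u\kappa}{(d-1)!}\,q^{d-1}+O(q^{d-2}),\qquad
\kappa=\sum_{0\leq i<t}(-1)^i\binom{d+1}{i}(t-i)^{d-1}.
\]
The summand of $\kappa$ is unchanged when $i$ is replaced by $d+1-i$, and it
vanishes at $i=t$. So $2\kappa$ is the same sum taken over $0\leq i\leq d+1$.
That is a $(d+1)$st difference of a polynomial of degree $d-1$, and therefore
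$\kappa=0$.
\end{proof}

\begin{definition}\label{extremal}
A nonzero form $f\in\m$ is \emph{extremal} if there is a constant $C$ such that
$(A/fA)_j=0$ for all $q$ and all $j\geq tq+C$.
\end{definition}

\begin{rmks}
A product of extremal forms is extremal. Indeed, if $C$ serves for both $f$ and
$f'$, then $C+\deg f$ serves for $ff'$. Also, if some form of degree $m$ over
some field of characteristic $p$ is extremal, then every generic form of degree
$m$ in characteristic $p$ is extremal. This is because the minors of
$f\colon A_{j-m}\to A_j$ are polynomials over $\Fp$ in the coefficients of $f$.
\end{rmks}

The duality argument in the next proof is the one used in \cite{BuCh}.

\begin{theorem}\label{count}
Let $f$ be extremal of degree $m$. Then $f\colon A_{j-m}\to A_j$ has maximal
rank for all $j$ outside an interval whose length is independent of $q$, and
$e_n(f)=b_dmq^d+O(q^{d-2})$.
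\end{theorem}

\begin{proof}
Let $C$ be as in Definition \ref{extremal}, and put $h_j=\dim_k(A/fA)_j$ and
$J=\lfloor tq-2t+m-C\rfloor$. For $j\geq tq+C$ the map is onto. For $j\leq J$ we
have $\rho-j+m\geq tq+C$, so the transpose is onto and the map is injective.
This proves the first claim, and shows that $h_j=a_j-a_{j-m}$ for $j\leq J$. By
Lemma \ref{spline},
\[
\sum_{j\leq J}h_j=a_J+a_{J-1}+\dots+a_{J-m+1}=b_dmq^d+O(q^{d-2}),
\]
and also $h_J=O(q^{d-2})$. The algebra $A/fA$ is generated by $d+1$ linear
forms, so $h_{j+1}\leq(d+1)h_j$ for $j\geq0$. Hence each of the boundedly many
$h_j$ with $J<j<tq+C$ is $O(q^{d-2})$. The later $h_j$ are zero.
\end{proof}

Extremality can be tested on a module. The proof is a graded form of McCoy's
argument \cite{Mc} on linear equations over a commutative ring.

\begin{lemma}\label{mccoy}
Let $f\in\m$ be a nonzero form, and let $M$ be a finitely generated graded
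$S$-module whose annihilator lies in $(f)$. Suppose that $(M/\m^{[q]}M)_j=0$ for
all $q$ and all $j\geq tq$. Then $f$ is extremal.
\end{lemma}

\begin{proof}
Fix homogeneous generators $m_1,\dots,m_r$ of $M$, and a finite matrix $\Phi$
with $r$ rows whose columns are homogeneous generators of the relations. The
$r\times r$ minors of $\Phi$ kill $M$, so they are multiples of $f$.

Suppose that $(A/fA)_j\neq0$. By duality there is $0\neq u\in A_{\rho-j}$ with
$fu=0$. Let $s$ be the largest integer for which some $s\times s$ minor $\delta$
of $\Phi$ satisfies $\delta u\neq0$, where the empty minor is $1$. Then
$0\leq s<r$. Renumber so that $\delta$ comes from the first $s$ rows and
columns. For $i\leq s+1$ let $\delta_i$ be the minor formed from the first $s$
columns and the first $s+1$ rows with row $i$ left out. Put
\[
v_i=(-1)^i\delta_iu\quad(i\leq s+1),\qquad v_i=0\quad(i>s+1).
\]
For each column $l$, the sum $\sum_iv_i\Phi_{il}$ is $\pm u$ times a determinant
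of size $s+1$. This determinant either has a repeated column or is a minor of
$\Phi$, so the sum is zero. Therefore $m_i\mapsto v_i$ defines an $S$-linear map
$\phi\colon M\to A$, and $\phi\neq0$ because $v_{s+1}=\pm\delta u$.

The map $\phi$ is homogeneous of degree $\rho-j+\gamma$, where
$\gamma=\deg\delta-\deg m_{s+1}$. It kills $\m^{[q]}M$, and its image contains
$A_\rho$. So $M/\m^{[q]}M$ is nonzero in degree $j-\gamma$, which forces
$j<tq+\gamma$. The possible values of $\gamma$ form a finite set depending only
on the presentation of $M$, and the lemma follows.
\end{proof}

We now look for a module to which Lemma \ref{mccoy} applies. Put $g=d-1$. For comparison, the
proof of \cite[Theorem 1.8]{HMM} rests on a formula for the divisor class of a
Frobenius push-forward. On a smooth projective variety of dimension $g$ with
canonical class $K$, the corresponding formula says that pushing forward changes
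the ratio $\mu=c_1/\mathrm{rank}$ of a vector bundle into
\[
\frac{\mu}{p}+\frac{p-1}{2p}\,K.
\]
The fixed point is $K/2$. On $(\mathbb P^1)^g$ this is the class of
$\mathcal O(-1,\dots,-1)$, and the next lemma shows that the bundle itself is
reproduced by Frobenius. This is the simplest case of a theorem of Andersen
\cite{An} and Haboush \cite{Ha} on flag varieties. We need only its expression
in monomials.

Let $T=k[y_1,z_1,\dots,y_g,z_g]$, and let $\T a$ be the span of the monomials
that have degree $a$ in each pair $y_i,z_i$.

\begin{lemma}\label{frobenius}
For $a\geq1$,
\[
\T{aq-1}=\bigoplus_{\eta}\ \eta\cdot\{v^q : v\in\T{a-1}\},
\]
where $\eta$ runs over the $q^g$ monomials in $\T{q-1}$. Consequently, if an
ideal $I$ of $T$ contains $\T{a-1}$, then $I^{[q]}$ contains $\T j$ for all
$j\geq aq-1$.
\end{lemma}

\begin{proof}
Suppose that $i+i'=aq-1$ with $i,i'\geq0$. The remainders of $i$ and $i'$ on
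division by $q$ add up to at most $2q-2$, and their sum is $-1$ modulo $q$. So
the remainders add up to $q-1$ and the quotients add up to $a-1$. Applying this
to each pair of variables, we write each monomial in $\T{aq-1}$ uniquely as
$\eta v^q$ with $v$ a monomial in $\T{a-1}$. This gives the decomposition, since
$k$ is perfect. It follows that $I^{[q]}\supseteq\T{aq-1}$. For larger $j$,
every monomial in $\T j$ is divisible by one in $\T{aq-1}$.
\end{proof}

What remains is to find $d+1$ elements of $T$ that generate a suitable
$\T{a-1}$. Let $P$ be a standard graded polynomial ring over $k$ and $B=P/J$ a
graded quotient. We say that $B$ has \emph{property $(r,j)$} if
$(B/(\ell_1,\dots,\ell_r)B)_j=0$ for some linear forms $\ell_1,\dots,\ell_r$.
The $r$-tuples that work then form a nonempty Zariski open subset of $P_1^r$. If
$B$ has property $(r,j)$, then a polynomial ring in one variable over $B$ has
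property $(r+1,j)$.

\begin{lemma}\label{initial}
Give the variables of $P$ integer weights. Let $h_1,\dots,h_s$ be forms in $J$,
and let $J'$ be generated by their parts of highest weight. If $P/J'$ has
property $(r,j)$, then so does $P/J$.
\end{lemma}

\begin{proof}
For $\lambda\in k^*$ let $\phi_\lambda$ be the automorphism of $P$ that
multiplies each variable of weight $w$ by $\lambda^{-w}$. Let $w_i$ be the
highest weight in $h_i$. Then $h_i(\lambda)=\lambda^{w_i}\phi_\lambda(h_i)$ is a
polynomial in $\lambda$, and its value at $0$ is the highest weight part of
$h_i$. Choose $\ell_1,\dots,\ell_r$ so that the ideal generated by the $h_i(0)$
and the $\ell_i$ contains $P_j$. This is a rank condition, so it also holds for
the $h_i(\lambda)$ and the $\ell_i$ for some $\lambda\neq0$. Now apply
$\phi_\lambda^{-1}$.
\end{proof}

Let $\Delta$ be a simplicial complex and $\sigma$ a nonempty face. The
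\emph{stellar subdivision} of $\Delta$ at $\sigma$ has one new vertex $w$. Its
faces are
\begin{itemize}
\item the sets $F\in\Delta$ with $\sigma\not\subseteq F$, and
\item the sets $F\cup\{w\}$ with $\sigma\not\subseteq F$ and
$F\cup\sigma\in\Delta$.
\end{itemize}
If $\sigma$ is a vertex, this only renames it. We write $\partial\sigma$ for the
complex of proper subsets of $\sigma$, $*$ for the join, and $\lk_\Delta F$ for
the link of $F$. A \emph{stellar sphere of rank $D$} is a complex obtained by
successive stellar subdivisions from $\partial\sigma$ with $|\sigma|=D+1$. Each
of its facets has $D$ vertices. The barycentric subdivision of a complex is
obtained by subdividing at all of its faces in order of decreasing size. So the
barycentric subdivision of a stellar sphere is a stellar sphere.

\begin{lemma}\label{closure}
Joins of stellar spheres, and links of faces in stellar spheres, are stellar
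spheres.
\end{lemma}

\begin{proof}
A stellar subdivision of one factor of a join gives a stellar subdivision of the
join. So for the first claim it is enough to treat $\partial\sigma*\partial\tau$,
where $\sigma$ and $\tau$ are disjoint and have at least two elements each.
Choose $w\in\tau$. Subdividing $\partial(\sigma\cup\tau\setminus\{w\})$ at
$\sigma$, with new vertex $w$, gives the complex of subsets of $\sigma\cup\tau$
that contain neither $\sigma$ nor $\tau$. This is $\partial\sigma*\partial\tau$.

For links we use induction on the number of subdivisions. Links in the boundary
of a simplex are boundaries of simplices. Let $\Delta'$ be the subdivision of
$\Delta$ at $\sigma$. The description of its faces gives three cases. The link
of a face $F\cup\{w\}$ is
$\partial(\sigma\setminus F)*\lk_\Delta(F\cup\sigma)$. The link of a face $F$
not containing $w$ is the subdivision of $\lk_\Delta F$ at $\sigma\setminus F$
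if $F\cup\sigma\in\Delta$, and is $\lk_\Delta F$ otherwise. In each case the link
is a stellar sphere.
\end{proof}

The following is a special case of Murai's theorem \cite{Mu} on strongly edge
decomposable spheres; see also Babson and Nevo \cite{BN}. We include his
argument in the form we need, since it matters here that it works in every
characteristic. We write $x_F=\prod_{u\in F}x_u$, and $k[\Delta]$ is the
Stanley-Reisner ring.

\begin{lemma}\label{murai}
If $\Delta$ is a stellar sphere of rank $D$, then $k[\Delta]$ has property
$(D+1,\lfloor D/2\rfloor+1)$.
\end{lemma}

\begin{proof}
Put $j=\lfloor D/2\rfloor+1$. We use induction on $D$, and for fixed $D$ on the
number of subdivisions. The boundary of a simplex has only $D+1$ vertices, so
the claim is clear for it. Assume the claim for $\Delta$, and let $\Delta'$ be
the subdivision at a face $\sigma$ with $|\sigma|\geq2$. Choose $v\in\sigma$ and
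put $\tau=\sigma\setminus\{v\}$. Below, $F$ denotes a set of vertices of $\Delta$
that does not contain $v$.

The Stanley-Reisner ideal of $\Delta'$ contains the monomials of the non-faces of
$\Delta$. It also contains $x_\sigma$, and $x_wx_F$ whenever
$F\cup\sigma\notin\Delta$. Let $J$ be its image under the automorphism
$x_w\mapsto x_w+x_v$ that fixes the other variables. If
$F\cup\{v\}\notin\Delta$, then $J$ contains both $x_vx_F$ and $(x_w+x_v)x_F$,
and hence contains $x_wx_F$. Give $x_v$ weight $1$ and the other variables weight
$0$. Each of the following monomials is then the highest weight part of a form
in $J$:
\begin{enumerate}
\item $x_F$, for $F\notin\Delta$;
\item $x_wx_F$, for $F\cup\{v\}\notin\Delta$;
\item $x_vx_\tau$;
\item $x_vx_F$, for $F\cap\sigma=\emptyset$ and $F\cup\sigma\notin\Delta$.
\end{enumerate}
Let $B'$ be the quotient of the polynomial ring by these monomials. By Lemma
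\ref{initial} it is enough to show that $B'$ has property $(D+1,j)$.

By (1) and (2), $B'/x_vB'$ is $k[\Delta]$, with $x_w$ in the place of $x_v$. So
it has property $(D+1,j)$. By (3) and (4), the module $x_vB'$ is a quotient of
$k[\Lambda][x_v,x_w](-1)$, where $\Lambda=\partial\tau*\lk_\Delta\sigma$. By
Lemma \ref{closure}, $\Lambda$ is a stellar sphere, and its rank is $D-2$. So
$k[\Lambda]$ has property $(D-1,j-1)$, and $k[\Lambda][x_v,x_w]$ has property
$(D+1,j-1)$. Two nonempty open sets of $(D+1)$-tuples meet, so one tuple
$\underline\ell$ works for both rings. In the exact sequence
\[
x_vB'/(\underline\ell)\,x_vB'\longrightarrow B'/(\underline\ell)B'
\longrightarrow B'/(x_v,\underline\ell)B'\longrightarrow0
\]
the outer terms vanish in degree $j$. Hence so does the middle term.
\end{proof}

From now on $c=1$ if $d$ is odd and $c=2$ if $d$ is even, so that $ct$ is an
integer and $N_d=c^gg!$. Let
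\[
B=\bigoplus_{j\geq0}B_j,\qquad B_j=\T{cj}.
\]
This is the homogeneous coordinate ring of $(\mathbb P^1)^g$ embedded by
$\mathcal O(c,\dots,c)$. It is a standard graded domain with
$\dim_kB_j=(cj+1)^g$, so it has dimension $d$ and multiplicity $N_d$. When
$c=1$, the degeneration in the next proof is Hibi's \cite{Hi}.

\begin{theorem}\label{sections}
There are $s_0,\dots,s_d\in B_1$ that generate an ideal of $T$ containing
$\T{ct-1}$.
\end{theorem}

\begin{proof}
Let $V=\{0,1\}^g$ if $c=1$, and $V=\{-1,0,1\}^g$ if $c=2$. The monomials
$\prod_iy_i^{\alpha_i+c-1}z_i^{1-\alpha_i}$ with $\alpha\in V$ form a basis of
$B_1$. They give a presentation $B=P/J$ with $P=k[X_\alpha:\alpha\in V]$. Order
$V$ by declaring $\alpha\leq\beta$ if $\beta_i=\alpha_i$ whenever
$\alpha_i\neq0$. Let $|\alpha|$ be the number of nonzero entries of $\alpha$, and
give $X_\alpha$ the weight $2g^2|\alpha|-|\alpha|^2$.

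Let $\alpha$ and $\beta$ be incomparable. Define $\beta'_i$ to be the sign of
$\alpha_i+\beta_i$, and put $\alpha'=\alpha+\beta-\beta'$. Then $\alpha'$ and
$\beta'$ lie in $V$, and $X_\alpha X_\beta-X_{\alpha'}X_{\beta'}\in J$. We claim
that $X_\alpha X_\beta$ has the higher weight. If $\alpha_i\beta_i=-1$ for some
$i$, then $|\alpha'|+|\beta'|\leq|\alpha|+|\beta|-2$, and the difference of the
weights is at least $4g^2-2g^2>0$. Otherwise the supports of $\alpha'$ and
$\beta'$ are the intersection and the union of the supports of $\alpha$ and
$\beta$, and neither of the latter contains the other. Then
\[
|\alpha'|+|\beta'|=|\alpha|+|\beta|,\qquad
|\alpha'|^2+|\beta'|^2>|\alpha|^2+|\beta|^2,
\]
and the claim again follows.

Let $J'$ be generated by the $X_\alpha X_\beta$ with $\alpha,\beta$ incomparable.
Then $P/J'$ is the Stanley-Reisner ring of the complex of chains in $V$.

Suppose that $c=1$, so that $g$ is even. Then $V$ has a least and a greatest
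element. The chains among the other elements form the barycentric subdivision of
the boundary of a simplex with $g$ vertices. This is a stellar sphere $\Delta$ of
rank $g-1$, and $P/J'$ is a polynomial ring in two variables over $k[\Delta]$. By
Lemma \ref{murai}, $P/J'$ has property $(g+2,g/2)$.

Suppose that $c=2$, so that $g$ is odd. Then $V$ has a least element. The chains
among the other elements form the barycentric subdivision of the join of $g$
two-point complexes. By Lemma \ref{closure} this is a stellar sphere $\Delta$ of
rank $g$, and $P/J'$ is a polynomial ring in one variable over $k[\Delta]$. By
Lemma \ref{murai}, $P/J'$ has property $(g+2,(g+1)/2)$.

In both cases $P/J'$ has property $(d+1,j)$ for the integer $j$ with $cj=ct-1$.
By Lemma \ref{initial}, so does $B$. Since $B_j=\T{ct-1}$, this is the
assertion.
\end{proof}

\begin{theorem}\label{main}
Let $m$ be a positive multiple of $N_d$. Over every algebraically closed field of
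characteristic $p$ there is an extremal form of degree $m$ in $d+1$ variables.
Every generic form $f$ of degree $m$ is extremal, and satisfies
$e_n(f)=b_dmq^d+O(q^{d-2})$.
\end{theorem}

\begin{proof}
Choose $s_0,\dots,s_d$ as in Theorem \ref{sections}, and make $B$ a graded
$S$-algebra by $x_i\mapsto s_i$. By Lemma \ref{frobenius} with $a=ct$, the ideal
$(s_0^q,\dots,s_d^q)T$ contains $B_j$ for every $j\geq tq$. Taking homogeneous
components with respect to each pair of variables, we see that the coefficients
can be chosen in $B_{j-q}$. Thus
\[
(B/\m^{[q]}B)_j=0\qquad\text{for all $q$ and all $j\geq tq$.}
\]
The case $q=1$ shows that $B$ is a finitely generated $S$-module. As $B$ is a
domain of dimension $d$, the kernel of $S\to B$ is a homogeneous prime of height
one, generated by a form $f_0$. By Lemma \ref{mccoy}, $f_0$ is extremal.

The multiplicity $N_d$ of $B$ is $\deg f_0$ times the rank of $B$ over
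$S/(f_0)$. So $\deg f_0$ divides $m$, and a power of $f_0$ has degree $m$. By the
remarks after Definition \ref{extremal}, this power is extremal, and hence so is
every generic form of degree $m$. Theorem \ref{count} gives the formula for
$e_n(f)$.
\end{proof}

This proves Theorem 1. Extremality also determines the $F$-threshold of the
maximal ideal.

\begin{cor}\label{threshold}
Let $f$ be extremal, for instance generic of degree divisible by $N_d$. Let
$\nu(q)$ be the largest $j$ with $\m^j\not\subseteq(f,\m^{[q]})$. Then
$\nu(q)=tq+O(1)$. In particular the $F$-threshold $\lim\nu(q)/q$ of $S/(f)$ is
$(d+1)/2$.
\end{cor}

\begin{proof}
The upper bound is Definition \ref{extremal}. The $a_j$ are the coefficients of
$(1+z+\dots+z^{q-1})^{d+1}$, and they increase strictly for $0\leq j\leq\rho/2$.
So $(A/fA)_j\neq0$ in this range, which gives the lower bound.
\end{proof}

\section{The excess $\varepsilon$}

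Fix $d$ and $p$. For $m\geq1$ put $\varepsilon(m)=e_{HK}(f)-b_dm$, where $f$ is
a generic form of degree $m$. Theorem 1 says that $\varepsilon$ vanishes on the
multiples of $N_d$, and we now ask what happens elsewhere. We first recall why
$\varepsilon\geq0$. The argument is that of \cite{BuCh}, and it applies equally
to power series, for which $e_n(f)$ is defined in the same way.

\begin{lemma}\label{lower}
If $f\in k[[x_0,\dots,x_d]]$ has order $m\geq1$, then $e_{HK}(f)\geq b_dm$.
\end{lemma}

\begin{proof}
Put $J=\lfloor tq\rfloor$, with $q$ large. Multiplication by $f$ gives a map
$A/\m^{J+1-m}A\to A/\m^{J+1}A$ whose cokernel is a quotient of $A/fA$. Hence
$e_n(f)\geq a_J+\dots+a_{J-m+1}$, and Lemma \ref{spline} applies.
\end{proof}

\begin{cor}\label{alldegrees}
For all $m,m'\geq1$ we have
$\varepsilon(m+m')\leq\varepsilon(m)+\varepsilon(m')$. If $r$ is the remainder of
$m$ on division by $N_d$, then
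\[
0\leq\varepsilon(m)\leq(1-b_d)\,r.
\]
So $e_{HK}(f)/m\to b_d$ as the degree $m$ of the generic form $f$ grows,
uniformly in $p$.
\end{cor}

\begin{proof}
The exact sequence $A/f'A\xrightarrow{f}A/ff'A\to A/fA\to0$ gives
$e_n(ff')\leq e_n(f)+e_n(f')$. A generic form of degree $m+m'$ has $e_n$ no
larger than that of a product, so $\varepsilon$ is subadditive. Now use
$\varepsilon(N_d)=0$, $\varepsilon(1)=1-b_d$ and Lemma \ref{lower}.
\end{proof}

\begin{cor}\label{primefield}
There is an extremal form in $\Fp[x_0,\dots,x_d]$. Hence over every field $k$ of
characteristic $p$, the least value of $e_{HK}(R)/e(R)$ among the rings
$R=k[[x_0,\dots,x_d]]/(f)$ of dimension $d$ is exactly $b_d$.
\end{cor}

\begin{proof}
Theorem \ref{main} gives an extremal form over the algebraic closure of $\Fp$.
Its coefficients lie in a finite field. Its Galois conjugates are extremal, so
their product is an extremal form over $\Fp$. The multiplicity $e(R)$ is the
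order of $f$, so the second claim follows from Theorem \ref{count} and Lemma
\ref{lower}.
\end{proof}

\begin{remark}
The form $f_0$ in the proof of Theorem \ref{main} is a smooth conic for $d=2$
and a smooth quadric for $d=3$. For larger $d$ it is the equation of a general
projection of $(\mathbb P^1)^{d-1}$ into $\mathbb P^d$. Smooth extremal
hypersurfaces come from passing to a generic form. That step imposes one open
condition for each $q$, so for $d\geq4$ it does not produce a smooth example over
a finite field.
\end{remark}

\begin{remark}
Buchweitz and Chen also study the stronger property that multiplication by $f$
on $A$ has maximal rank in every degree. Theorem \ref{count} gives maximal rank
outside a bounded interval of degrees near $tq$. We do not know what happens
inside that interval.
\end{remark}

\begin{remark}
The zeros of $\varepsilon$ are closed under addition. To prove that
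$\varepsilon(m)=0$ for all large $m$, it would therefore be enough to find
extremal forms whose degrees have no common factor. Since $e_{HK}\geq1$, each of
these degrees must be at least $1/b_d$. For $d\leq3$ the degrees $2$ and $3$ are
zeros of $\varepsilon$ by \cite{BuCh}. For $d\geq4$ we do not know whether
$\varepsilon$ has a zero prime to $N_d$.
\end{remark}

\end{document}
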